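\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}

\begin{document}

\title{A simple construction of dense product-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kurlberg, Lagarias,
and Pomerance that, for infinitely many $n$, the ring $\Z/n\Z$ has a
product-free subset of density greater than
$1-C(\log\log n)^{-(1-\frac12\e\log2)}$. The tools are the Chinese remainder
theorem, Markov's inequality, and the inequality $1+t\le\e^t$. One may take
$C=4$ and $n$ cubefree.
\end{abstract}

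\maketitle

\section{Introduction}

A subset $\S$ of $\Z/n\Z$ is called {\em product-free} if no product of two of
its members, equal or not, lies in $\S$. Write $D(n)$ for the largest density
$|\S|/n$ of such a set. Pomerance and Schinzel~\cite{PS} proved that $D(n)<1/2$
outside a set of $n$ of upper density less than $1.56\times10^{-8}$.
Nevertheless, Kurlberg, Lagarias, and Pomerance~\cite[Theorem~2.1]{KLP1} showed
that for some constant $C$ and infinitely many $n$,
\begin{equation}
\label{eq:KLP}
D(n)>1-\frac{C}{(\log\log n)^{\eta}},\qquad
\eta:=1-\tfrac12\e\log2=0.0579\ldots.
\end{equation}
Lifting to $\Z$, one gets product-free sets of integers with density as near to
$1$ as desired. In the sequel~\cite{KLP2} they gained a factor
$\sqrt{\log\log\log n}$ in \eqref{eq:KLP} and proved that the resulting estimate
is sharp.

The proof in~\cite{KLP1}, which is also the basis of the constructions
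in~\cite{KLP2,KLP3}, starts from those divisors of
$\ell={\rm lcm}(1,\dots,x)$ which have between $k$ and $2k$ prime factors. A
transfer lemma converts them into a set of residues modulo $\ell^2$ and
expresses its density as a sum over divisors. The divisors with too few or too
many prime factors are controlled by an infinite sum over smooth numbers,
estimated with Mertens' theorem. A further argument, using the sum of the
divisors of $\ell$ and Chebyshev's bound, accounts for the residues whose
greatest common divisor with $\ell^2$ does not divide $\ell$.

In this paper we prove \eqref{eq:KLP} with a different set. We count the prime
factors of a residue in two ways, {\em without} multiplicity for the lower
threshold $k$ and {\em with} multiplicity for the upper threshold $2k$. The set
is then product-free for a one-line reason, and membership depends only on
divisibility by primes and their squares. As a result there is no transfer
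lemma, no sum over smooth numbers, and no third class of exceptional residues,
and we need not quote any theorem on the distribution of primes.

The idea of placing the number of prime factors between $k$ and $2k$ belongs
to~\cite{KLP1}, where a related argument of Hajdu, Schinzel, and
Ska\l ba~\cite{HSS} is noted. We also take from~\cite{KLP1} the constant $\e/4$
in the choice of $k$, and the use of exponential moments to bound the two tails,
a standard device associated with Rankin and Chernoff. The simplest case of our
inequality \eqref{eq:key} is implicit in a computation of Hegyv\'ari, Hennecart,
and Pach~\cite[Section~4]{HHP}, who find the product set of the integers having
at least one small prime factor.

The whole proof is in Section~\ref{sec:main}. The last two sections are
supplements: the same set attains the sharp bound of~\cite{KLP2}, and it lets us
decide along which sequences of moduli $D(n)$ tends to~$1$.

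\section{The main theorem}\label{sec:main}

We prove \eqref{eq:KLP} in the following explicit form. The letter $p$ always
denotes a prime.

\begin{theorem}
\label{thm:main}
If $x\ge2$ is an integer and $n=\prod_{p\le x}p^2$, then
$$
D(n)>1-\frac{4}{(\log\log n)^{1-\frac12\e\log2}}.
$$
\end{theorem}

Here is the idea. Modulo $n$ we cannot see prime powers beyond the square, so
the number of prime factors is not additive on products. But we can see each
prime of $a$ and each prime of $b$ in the product $ab$, with the shared primes
appearing twice. So if $a$ and $b$ each have more than $k$ distinct prime
factors, then $ab$ visibly has more than $2k$ prime factors in all.

The construction makes sense for every positive integer $n$. Let $p$ run over
the primes with $p^2\mid n$, and put
$$
L=L(n)=\sum_{p^2\mid n}\frac1p,\qquad k=\frac\e4L.
$$
For $a\in\Z/n\Z$, let
$$
f(a)=\#\{p:p\mid a\},\qquad g(a)=\#\{p:p\mid a\}+\#\{p:p^2\mid a\}.
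$$

\begin{lemma}
\label{lem:set}
The set
$$
\S=\{a\in\Z/n\Z: f(a)>k\hbox{ and }g(a)\le2k\}
$$
is product-free, and $|\S|/n\ge1-3\e^{-\eta L}$.
\end{lemma}

\begin{proof}
If $p$ divides one of $a,b$, then $p\mid ab$, and if it divides both, then
$p^2\mid ab$. Hence
\begin{equation}
\label{eq:key}
g(ab)\ge f(a)+f(b).
\end{equation}
For $a,b\in\S$ this gives $g(ab)>2k$, so $ab\notin\S$.

Now choose $a\in\Z/n\Z$ uniformly at random. We have $p\mid a$ with probability
$1/p$ and $p^2\mid a$ with probability $1/p^2$, and different primes behave
independently by the Chinese remainder theorem. Thus
\begin{equation}
\label{eq:gf}
\E z^{f}=\prod_{p^2\mid n}\Big(1+\frac{z-1}p\Big),\qquad
\E z^{g}=\prod_{p^2\mid n}\Big(1+\frac{z-1}p+\frac{z^2-z}{p^2}\Big).
\end{equation}
Take $z=\e/4<1$ in the first product, so that $(z-1)L=k-L$. Take $z=\e/2>1$ in
the second, so that $(z-1)L=2k-L$ and $0<z^2-z<1/2$. By Markov's inequality,
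together with $1+t\le\e^t$ and $\sum1/p^2<1$,
\begin{align*}
\Prob(f\le k)&\le(\e/4)^{-k}\,\E(\e/4)^{f}
\le(\e/4)^{-k}\e^{k-L}=4^k\e^{-L},\\
\Prob(g>2k)&\le(\e/2)^{-2k}\,\E(\e/2)^{g}
\le(\e/2)^{-2k}\e^{2k-L+1/2}<2\cdot4^k\e^{-L}.
\end{align*}
Since $4^k\e^{-L}=\e^{-\eta L}$, adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $L=\sum_{p\le x}1/p$. Following Euler, we have
$$
\log x\le\sum_{j\le x}\frac1j\le\prod_{p\le x}\Big(1+\frac1{p-1}\Big)
\le\exp\Big(L+\sum_{p\le x}\frac1{p(p-1)}\Big)\le\e^{L+1}.
$$
Also $1<\log n\le2x\log x\le x^2$, so that
\begin{equation}
\label{eq:size}
0<\log\log n\le2\log x\le2\e^{L+1}.
\end{equation}
Lemma~\ref{lem:set} now gives $1-D(n)\le3(2\e)^\eta(\log\log n)^{-\eta}$, and
$3(2\e)^\eta<3\e^{1/10}<4$.
\end{proof}

\section{A sharper estimate}

If we apply Cauchy's formula to \eqref{eq:gf} in place of Markov's inequality,
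we gain a factor $\sqrt L$ without changing the set. All implied constants in
this section are absolute.

\begin{theorem}
\label{thm:sharp}
For every $n$ with $L=L(n)>0$ we have $1-D(n)\ll\e^{-\eta L}/\sqrt L$.
\end{theorem}

\begin{proof}
The formulas \eqref{eq:gf} are identities between polynomials in $z$. For
complex $w$,
$$
|1+w|^2=1+2\Re w+|w|^2\le\exp(2\Re w+|w|^2),
$$
so both polynomials are $O(\e^{(\Re z-1)L})$ for $|z|\le2$. Let $r$ be $\e/4$ or
$\e/2$. Cauchy's formula on the circle $|z|=r$ shows that their coefficients
$\Prob(f=j)$ and $\Prob(g=j)$ are
$$
\ll r^{-j}\e^{(r-1)L}\int_{-\pi}^{\pi}\e^{-rL(1-\cos\theta)}\,d\theta
\ll\frac{r^{-j}\e^{(r-1)L}}{\sqrt L},
$$
because $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$. Sum over $j\le k$
with $r=\e/4$, and over $j>2k$ with $r=\e/2$. Both series are geometric, and we
obtain
$$
\Prob(f\le k)+\Prob(g>2k)
\ll\frac{(\e/4)^{-k}\e^{k-L}+(\e/2)^{-2k}\e^{2k-L}}{\sqrt L}
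=\frac{2\e^{-\eta L}}{\sqrt L}.
$$
The left side is at least $1-|\S|/n$, which completes the proof.
\end{proof}

For $n=\prod_{p\le x}p^2$ with $x$ large, Theorem~\ref{thm:sharp} and
\eqref{eq:size} give
$$
1-D(n)\ll\frac1{(\log\log n)^{\eta}\sqrt{\log\log\log n}}.
$$
This recovers~\cite[Theorem~1.2]{KLP2}. By~\cite[Theorem~1.1]{KLP2}, the reverse
estimate holds for all $n\ge20$, so for these moduli our set omits as few
residues as possible, up to a constant factor.

\section{General moduli and a further problem}

Lemma~\ref{lem:set} says that $D(n)$ is near $1$ whenever $L(n)$ is large. The
converse holds too. We obtain it from the familiar halving argument, which is
applied to the units of $\Z/n\Z$ in~\cite{PS} and~\cite[Section~2]{KLP2}.

\begin{prop}
For every positive integer $n$,
$$
\frac1{2\e}\,\e^{-L(n)}\le1-D(n)\le3\e^{-\eta L(n)}.
$$
In particular, $D(n)\to1$ along a sequence of moduli if and only if
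$\sum_{p^2\mid n}1/p\to\infty$ along that sequence.
\end{prop}

\begin{proof}
Only the first inequality remains to be proved. The residues $a$ with $f(a)=0$
have density
$$
\prod_{p^2\mid n}\Big(1-\frac1p\Big)
=\prod_{p^2\mid n}\Big(1+\frac1{p-1}\Big)^{-1}\ge\e^{-L(n)-1}.
$$
Sort them according to $d=\gcd(a,n)$. Each prime factor of $d$ divides $n$ just
once, so $\gcd(d,n/d)=1$. The Chinese remainder theorem then identifies the class
belonging to $d$ with $\{0\}\times(\Z/(n/d)\Z)^*$, which is a group under
multiplication. A product-free subset $\T$ of a finite group omits at least half
of the group, since $\T$ and $t\T$ are disjoint for $t\in\T$. Hence every
product-free subset of $\Z/n\Z$ omits at least half of the residues with
$f(a)=0$.
\end{proof}

It is natural to ask whether $L(n)$ determines the order of magnitude of
$1-D(n)$. That is, do we have $1-D(n)\gg\e^{-\eta L(n)}/\sqrt{L(n)}$ for all $n$
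with $L(n)\ge1$? We do not pursue this here.

\end{document}
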